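\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\sp{\mathfrak{sp}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\hook{\,\lrcorner\,}
\def\bm{\mathbf{m}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Harmonic spinors and the positive mass theorem for quaternionic contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a positive mass theorem for asymptotically flat quaternionic contact (qc) manifolds of dimension $4n+3$, without assuming local flatness. There is no topological hypothesis when $n$ is even; when $n$ is odd, the horizontal distribution is assumed to be spin. The mass vanishes only for the quaternionic Heisenberg group. The proof is modelled on Witten's, but the Dirac operator involved is far from invertible. We construct the required harmonic spinors as exact forms in a tangential Cauchy--Riemann complex of the twistor space. As an application, we determine the sign of the mass of the Green function of the qc Yamabe operator, at any point where the qc conformal curvature vanishes together with its first $2n$ horizontal derivatives.
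\end{abstract}

\section{Introduction}

Quaternionic contact (qc) structures were introduced by O. Biquard \cite{B00} as the conformal infinities of quaternionic K\"ahler metrics. They have a conformal curvature tensor $W^{qc}$, which vanishes exactly when the structure is locally that of the sphere $S^{4n+3}$. This local sphere theorem is due to S. Ivanov and D. Vassilev \cite{IV}, and J. Alt \cite{Alt} derived it by identifying $W^{qc}$ with the lowest component of the Cartan curvature. In conformal geometry the Weyl tensor has a global partner, the mass. At a point where the Weyl tensor vanishes to high order, it is the mass that distinguishes a closed manifold from the sphere. For this reason the positive mass theorem \cite{SY}, \cite{Wit} is the main global input both for the Yamabe problem \cite{Sch} and for the compactness of its solutions \cite{KMS}.

The qc Yamabe problem has been developed along the same lines in \cite{Wang}, \cite{IMV2} and \cite{IP}, the last of which uses $W^{qc}$ as Aubin used the Weyl tensor. For locally flat qc manifolds, positivity of the mass is formulated as a conjecture by Y. Shi and W. Wang \cite{SW}. We know of no result on the sign of the mass for qc structures which are not locally flat. Such structures exist in infinite-dimensional families, already on the sphere (cf. \cite{LeB}, \cite{B02}).

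Our main result is theorem \ref{pmt}: \emph{an asymptotically flat qc manifold of order greater than $2n+2$, with non-negative qc scalar curvature and spin horizontal distribution, has non-negative mass, and the mass is zero only for the quaternionic Heisenberg group.} The spin condition is automatic for even $n$, that is, in dimensions $11,19,27,\ldots$ In terms of the homogeneous dimension $Q=4n+6$, the rate $2n+2=(Q-2)/2$ is the counterpart of the usual threshold for the ADM mass (cf. \cite{Bar}). Theorem \ref{green} is the corresponding statement for closed manifolds. It applies wherever the horizontal derivatives of $W^{qc}$ of order at most $2n=(Q-6)/2$ vanish, which is the counterpart of the order in the Weyl vanishing theorem of \cite{KMS}. In the locally flat spin case it gives the positivity conjectured in \cite{SW}.

The closest earlier results belong to CR geometry; see \cite{Ch} for a survey. A positive mass theorem was proved for three-dimensional CR manifolds with non-negative Paneitz operator in \cite{CMY}, and for spherical CR manifolds of higher dimension in \cite{CCY} (with an extra hypothesis in dimension five) and \cite{CC}. The general case above dimension three is described as open in \cite{APH}. From J.-H. Cheng and H.-L. Chiu \cite{CC} we take the idea of using those spinors for which the Reeb derivative drops out of the Lichnerowicz formula (cf. also \cite{Pet}). In our setting these are the $Sp(1)$-invariant spinors.

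The difficulty is then to solve the Dirac equation $D\psi=0$. For these spinors it is overdetermined when $n>1$, and for $n=1$ the operator has infinite-dimensional cokernel already on the sphere. So one cannot proceed as in Witten's proof, by inverting $D$. We use instead the integrability of Biquard's CR structure on the twistor space. Harmonic spinors correspond to closed $(0,n+1)$-forms with no component along the twistor fibres, and we look for them among the \emph{exact} forms. The condition on the primitive is underdetermined, and it reduces to an equation which is solved by the maximum principle. In the language of the Penrose transform (cf. \cite{EPW}, \cite{Bas}), the spinors are produced by the second differential of the spectral sequence, though no knowledge of this is needed below.

Section 2 fixes notation and proves the Lichnerowicz formula. The harmonic spinors are constructed in section 3, and the results on the mass are proved in section 4. Two auxiliary lemmas are placed in an appendix. We do not treat non-spin manifolds with $n$ odd, nor do we prove a compactness theorem for the qc Yamabe equation.

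\section{Qc manifolds and horizontal spinors}

\subsection{The Biquard connection and the mass}

Throughout, $(M,\cD,\mathbb{Q},[g])$ is a smooth connected qc manifold of dimension $4n+3$, assumed integrable if $n=1$ (cf. section 2.2 of \cite{Alt} for the definitions). Fix $g\in[g]$. We have local complex structures $I_1,I_2,I_3$ on $\cD$, the forms $\omega_s=g(I_s\cdot,\cdot)$, and Reeb fields $\xi_1,\xi_2,\xi_3$ spanning a complement $\cV$ of $\cD$. We extend $g$ by making the $\xi_s$ orthonormal and orthogonal to $\cD$, and integrate against the resulting volume form. An \emph{adapted frame} $(e_i)_{i\le 4n+3}$ consists of a quaternionic orthonormal frame $(e_a)_{a\le 4n}$ of $\cD$ and the corresponding fields $e_{4n+s}=\xi_s$. Indices $a,b,c,d$ run over $1,\ldots,4n$.

The Biquard connection $\nabla$ preserves $\cD$, $\cV$, $g$ and the identification $\xi\mapsto I_\xi$ of $\cV$ with $\sp(1)$. Its curvature splits as $R=R^E+\sum_s\rho_sI_s$, where $R^E$ takes values in $\sp(n)$. We put $S=\scal/(8n(n+2))$, identify bilinear forms on $\cD$ with endomorphisms, and use the following known facts.

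\begin{Theorem}\label{facts} (\cite{B00}, \cite{Duch}, \cite{IMV}; cf. proposition 2.3 and theorem 2.4 of \cite{IV}) There are trace-free symmetric endomorphisms $T^0,U$ of $\cD$, where $\sum_sI_sT^0I_s=T^0$ and $U$ commutes with the $I_s$, such that $C_s:=I_sT^0+T^0I_s$ lies in $\sp(n)$ and, for $u,v\in\cD$ and $\xi,\xi'\in\cV$,
\begin{align}
T(u,v)&=2\sum_s\omega_s(u,v)\xi_s,\qquad T(\xi,\xi')_{\cV}=-S\,\xi\times\xi',\label{tors1}\\
T(\xi,u)&=T_\xi u:=\tfrac14[I_\xi,T^0]u+I_\xi Uu,\label{tors2}\\
\Ric&=(2n+2)T^0+(4n+10)U+2(n+2)Sg,\label{ric}\\
\rho_s(u,v)&=-g\big((\tfrac12C_s+(2U+S)I_s)u,v\big),\label{rho}\\
\sum_aR^E(e_a,I_se_a)&=-2(n+2)C_s.\label{tau}
\end{align}
The endomorphism $T_\xi$ is orthogonal to $\sp(1)\oplus\sp(n)$, and $U=0$ if $n=1$.
\end{Theorem}

For functions and spinors, $\nabla$ without a subscript denotes the horizontal derivative. The divergence of a horizontal field $J$ is $\sum_ag(\nabla_{e_a}J,e_a)$, and $\Delta=\mathrm{div}\,\nabla$. If $\hat g=e^{2\phi}g=f^{4/(Q-2)}g$, then by section 5 of \cite{IMV}
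\begin{align}
\hat\xi_s=e^{-2\phi}(\xi_s-I_s\nabla\phi),\qquad \widehat{\scal}=f^{-\frac{Q+2}{Q-2}}Lf,\qquad L:=-4\tfrac{Q+2}{Q-2}\Delta+\scal. \label{conf}
\end{align}

The flat model is the quaternionic Heisenberg group $G(\H)$. Let $(X_i)$ be its left-invariant adapted frame, with weights $w_i=1$ for $i\le4n$ and $w_i=2$ otherwise. Let $r$ be the Kor\'anyi gauge, so that $r^{2-Q}$ is a multiple of the fundamental solution of the flat sub-Laplacian $\Delta_0$. We write $f\in\cO(r^\mu)$ if every derivative $X_{i_1}\cdots X_{i_l}f$, $l\ge0$, is $O(r^{\mu-w_{i_1}-\cdots-w_{i_l}})$. This refers to $r\to\infty$ unless stated otherwise.

We call $(M,g)$ \emph{asymptotically flat of order $\nu>0$} if the complement of a compact set is identified with $\{r>r_0\}\subset G(\H)$, and carries an adapted frame
\begin{align}
e_i=X_i+\sum_jb_{ij}X_j,\qquad b_{ij}\in\cO(r^{w_j-w_i-\nu}).\label{AF}
\end{align}
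The distribution $\cD$ is not required to agree with the flat one. Let $\Gamma$ be the connection form of $\nabla$ in this frame. By theorem \ref{facts}, $\Gamma(e_a)$ is given by the Koszul formula in terms of the $[e_b,e_c]_{\cD}$, and $\Gamma(\xi_s)$ is the projection of $[\xi_s,\cdot\,]_{\cD}$ to $\sp(1)\oplus\sp(n)$. Hence
\begin{align}
\Gamma(e_i)\in\cO(r^{-w_i-\nu}),\label{Gamma}
\end{align}
and torsion and curvature approach their flat values at the corresponding rates. With $\Gamma^E$ the $\sp(n)$-part of $\Gamma$, the \emph{mass} is
\begin{align}
m:=\lim_{t\to\infty}\int_{\{r=t\}}\bm\hook d\mathrm{vol},\qquad \bm:=\sum_a\Gamma^E(e_a)e_a.\label{mass}
\end{align}
This is the analog of the expression for the ADM mass in an orthonormal frame. It is taken with respect to the given chart and frame, and our results hold for every such choice. By scaling, a vector field whose $e_i$-components are $O(r^{w_i-2-2\nu})$ has flux $O(t^{Q-2-2\nu})$ through $\{r=t\}$. Such fields are therefore negligible when $\nu>2n+2$.

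\subsection{The horizontal Dirac operator}

For even $n$ the group $K=Sp(n)Sp(1)$ lifts to $Spin(4n)$, so $\cD$ is spin. For odd $n$ we assume that $\cD$ is spin, and put $K=Sp(n)\times Sp(1)$. In both cases we get a principal $K$-bundle $P\to M$ of adapted frames, and tensors and spinors are equivariant functions on $P$. Vectors will be regarded as elements of the complexified model space, with $g$ extended bilinearly. Write $B(v)$ for the standard horizontal fields of $\nabla$ on $P$, and $A^*$ for the fundamental fields. Then
\begin{align}
[A^*,B(v)]=B(Av),\qquad [B(v),B(w)]=-B(T(v,w))-R(v,w)^*.\label{brackets}
\end{align}
Put
$$H=-iI_1,\qquad N=I_2-iI_3,\qquad \Xi=\xi_2-i\xi_3,$$
so that $[H,N]=2N$ and $I_\Xi=N$. Let $\cD^\pm$ be the $\pm1$-eigenspaces of $H$. They are isotropic, and $\cD^+=\ker N=\mathrm{im}\,N$. The letter $Z$ always denotes an element of $\cD^+$. We have $\omega_1(Z,Z')=0$ and $\omega_3(Z,Z')=-i\omega_2(Z,Z')$, so
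\begin{align}
T(Z,Z')=\epsilon(Z,Z')\,\Xi,\label{eps}
\end{align}
where $\epsilon=2\omega_2|_{\cD^+}$ is a complex symplectic form.

The spinor module is $\Lambda^\bullet(\cD^+)^*$, with Clifford multiplication $v\cdot\psi=\sqrt2\,(g(v^-,\cdot)\wedge\psi-v^+\hook\psi)$. The group $Sp(n)$ acts in the obvious way, and $Sp(1)$ acts through the Lefschetz operators of $\epsilon$ (cf. \cite{KSW}). So the space of $Sp(1)$-invariant spinors is
$$\Sigma=\{\psi\in\Lambda^n(\cD^+)^*\,:\,\epsilon\wedge\psi=0\}.$$
It is a faithful $\sp(n)$-module, and $\Lambda^n=\Sigma\oplus(\epsilon\wedge\Lambda^{n-2})$. We also write $\Sigma$ for the associated bundle, and $\pi$ for the orthogonal projection onto it. For a unitary basis $(Z_A)$ of $\cD^+$, the horizontal Dirac operator $D=\sum_ae_a\cdot\nabla_{e_a}$ splits on $P$ as
$$D=D^++D^-,\qquad D^+=\sum_A\bar Z_A\cdot B(Z_A),\qquad D^-=\sum_AZ_A\cdot B(\bar Z_A).$$
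The operators $D^\pm$ change the degree by $\pm1$, and they make sense for non-equivariant functions too. We denote by $\langle f\rangle$ the mean of a function on $P$ over the $Sp(1)$-orbits.

\begin{Lemma}\label{lich} Let $\cL=\nabla^*\nabla+\frac14\scal$. For every $\chi\in\Gamma(\Sigma)$,
$$\pi D^2\chi=\cL\chi,\qquad \pi\langle D^+D^-\chi\rangle=\tfrac12\cL\chi.$$
Moreover, $D^+\chi=0$ on $P$ implies $D\chi=0$.
\end{Lemma}

\begin{proof} By (\ref{tors1}),
$$D^2=\nabla^*\nabla-\sum_s\Omega_s\nabla_{\xi_s}+\frac18\sum g(R(e_a,e_b)e_c,e_d)\,e_ae_be_ce_d,\qquad \Omega_s=\sum\omega_s(e_a,e_b)\,e_ae_b.$$
The operator $\Omega_s$ is four times the action of $I_s$, so $\Omega_s\pi=\pi\Omega_s=0$. This disposes of the second term. In the third, the part of Clifford degree zero is $\frac14\scal$. The part of degree two is a multiple of the skew part of $\Ric$, which is zero by (\ref{ric}). The part of degree four is a multiple of the alternation of $R$. By the first Bianchi identity, that is a multiple of $\sum_s\omega_s\wedge b_s$, where $b_s$ is the skew part of $T_{\xi_s}$. Since $b_s\perp\omega_s$, the form $\omega_s\wedge b_s$ acts as a multiple of the anticommutator of $\Omega_s$ and $b_s$, and so it contributes nothing to $\pi D^2\chi$. This proves the first formula.

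The element $j=I_2\in Sp(1)$ exchanges $\cD^+$ and $\cD^-$, and acts trivially on $\Sigma$. Hence, for $p\in P$,
$$(D^+\chi)(pj)=j^{-1}(D^-\chi)(p),\qquad (\pi D^+D^-\chi)(pj)=(\pi D^-D^+\chi)(p).$$
The first identity gives the last claim. The second shows that the two terms of $\pi D^2\chi=\pi D^+D^-\chi+\pi D^-D^+\chi$ have the same mean.
\end{proof}

\section{Construction of the harmonic spinors}

We describe the Cauchy--Riemann complex of the twistor space directly on $P$. The next lemma contains the integrability of Biquard's twistor CR structure \cite{B00}, in the slightly stronger form that we need.

\begin{Lemma}\label{invol} The complex distribution $\cF$ on $P$ spanned by $N^*$, $B(\cD^+)$, $B(\Xi)$ and $\sp(n)^*$ is involutive. More precisely, $N^*$ commutes with the other generators, and modulo $N^*$ and $\sp(n)^*$ we have
$$[B(Z),B(Z')]\equiv-\epsilon(Z,Z')B(\Xi),\qquad [B(\Xi),B(Z)]\in B(\cD^+).$$
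\end{Lemma}

\begin{proof} We use (\ref{brackets}). Since $N$ annihilates $\cD^+$ and $\Xi$, the field $N^*$ commutes with the generators. The torsion terms are as claimed, by (\ref{eps}) and because (\ref{tors2}) gives $T_\Xi Z\in\mathrm{im}\,N=\cD^+$. It remains to show that the $\sp(1)$-parts of $R(Z,Z')$ and $R(\Xi,Z)$ are multiples of $N$.

The endomorphisms $C_s$ and $U$ preserve the isotropic space $\cD^+$. So (\ref{rho}) gives
$$\sum_s\rho_s(Z,Z')I_s=-\sum_s\omega_s((2U+S)Z,Z')I_s=-\omega_2((2U+S)Z,Z')N.$$
Next, by (\ref{tors1}) and (\ref{tors2}), the $\cV$-component of the first Bianchi identity for $\Xi$, $Z$ and $\xi\in\cV$ is
$$R(\Xi,Z)\xi-R(\xi,Z)\Xi=2\sum_s\omega_s(T(\xi,\Xi)_{\cD},Z)\,\xi_s+dS(Z)\,\Xi\times\xi.$$
Take the product with $\Xi$. The right-hand side gives zero, because $g(N\cdot,Z)=-g(\cdot,NZ)=0$, and so does the second term on the left. Hence $R(\Xi,Z)\Xi=0$. Thus the $\sp(1)$-part of $R(\Xi,Z)$ commutes with $N$, and is a multiple of it.
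\end{proof}

Let $\cA^q$ be the space of smooth sections $\alpha$ of $\Lambda^q\cF^*$ which are $Sp(n)$-invariant, vanish on $\sp(n)^*$, and have Lie derivative $-(n+2)\alpha$ along $H^*$. By lemma \ref{invol}, the exterior derivative along $\cF$ makes $(\cA^\bullet,d)$ a complex. We write $N,Z,\Xi$ for the corresponding fields when they occur as arguments of forms, and set
$$\alpha'=\alpha|_{\cD^+},\qquad \alpha''=(\Xi\hook\alpha)|_{\cD^+}.$$
These are $Sp(n)$-equivariant functions with values in $\Lambda^\bullet(\cD^+)^*$. For $Sp(n)$-invariant forms vanishing on $\sp(n)^*$, lemma \ref{invol} gives
\begin{align}
N\hook d\alpha&=N^*\alpha-d(N\hook\alpha),\label{cartan}\\
(dF)'&=2^{-1/2}D^+F'+\epsilon\wedge F''\qquad\text{if } N\hook F=0,\label{dprime}
\end{align}
where $N^*$ acts on the components of $\alpha$.

Say that a function $f$ on $P$ has \emph{type} $k$ if $H^*f=kf$. The value of $\alpha\in\cA^q$ on a string of generators has type equal to the number of $Z$'s, plus twice the number of $N$'s and $\Xi$'s, minus $n+2$. The operator $N^*$ raises the type by two. On each $Sp(1)$-orbit it is the $\bar\partial$-operator of a line bundle over $\C P^1$, and the Peter--Weyl theorem gives:
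\begin{itemize}
\item[(a)] $N^*$ is a bijection from functions of type $-1$ to functions of type $1$;
\item[(b)] $N^*$ is a bijection from functions of type $-2$ to functions of type $0$ with mean zero;
\item[(c)] a function of type $0$ annihilated by $N^*$ is $Sp(1)$-invariant.
\end{itemize}
The inverses in (a) and (b) are continuous on $C^\infty(Sp(1))$.

\begin{Lemma}\label{closed} If $\beta\in\cA^{n+1}$ satisfies $d\beta=0$ and $N\hook\beta=0$, then $\psi=\beta''$ is a section of $\Sigma$ with $D\psi=0$.
\end{Lemma}

\begin{proof} By (\ref{cartan}), $N^*\beta=0$. Since $\beta'$ has type $-1$, it vanishes. Since $\psi$ has type $0$, it is $Sp(1)$-invariant. Now (\ref{dprime}) gives $\epsilon\wedge\psi=0$, so $\psi\in\Gamma(\Sigma)$. In $d\beta(\Xi,Z_1,\ldots,Z_{n+1})$ all bracket terms vanish, by lemma \ref{invol} and because $\beta'=0$. What remains is $-2^{-1/2}D^+\psi$. Hence $D^+\psi=0$, and lemma \ref{lich} applies.
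\end{proof}

For the rest of this section, let $(M,g)$ be asymptotically flat of order $\nu>2n+2$, with $\scal\ge0$. Decreasing $\nu$, we may assume that
$$4\le 2n+2<\nu<Q-2.$$
The end is simply connected, so the frame (\ref{AF}) trivializes $P$ over it. This identifies forms on the end of $M$ with forms on the end of $G(\H)$, by their components. We say that a form has \emph{growth} $\mu$ if its value on a string containing $k$ vectors $Z$ and $l$ vectors $\Xi$ is in $\cO(r^{\mu-k-2l})$, as are all derivatives of this value along the fibre $K$. By (\ref{AF}), (\ref{Gamma}) and (\ref{brackets}), $d$ preserves growth, and the difference between $d$ and the flat differential $d_0$ lowers it by $\nu$.

Fix a vector $\psi_0\in\Sigma$, regarded as a constant section over the flat model. Let $\beta_0\in\cA^{n+1}$ be the form on the flat model with $N\hook\beta_0=0$, $\beta_0'=0$ and $\beta_0''=\psi_0$. It is closed and has growth $n+2$.

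\begin{Lemma}\label{flat} On the flat model, $\beta_0=d_0\alpha_0$ for some $\alpha_0\in\cA^n$ of growth $n+2$.
\end{Lemma}

\begin{proof} Here $P=G(\H)\times K$, and by $Sp(n)$-invariance it suffices to work on $G(\H)\times Sp(1)$. At $(x,k)$, the field $B(v)$ is the left-invariant field $kv$. Since $Sp(1)$ acts on $G(\H)$ by automorphisms, the substitution $x\mapsto kx$ turns it into the left-invariant field $v$, for all $k$ at once. The space $\n=\cD^+\oplus\C\Xi$ is a graded subalgebra of the complexified Lie algebra, and
$$d_0=d_\n+N^\flat\wedge N^*.$$
Here $N^\flat$ is the $1$-form dual to $N$, and $d_\n$ is the differential on cochains of $\n$ with values in functions on $G(\H)$. It commutes with $N^*$.

Consider cochains with polynomial coefficients. If $\n'$ is a graded complement of $\n$, then $(Y,X)\mapsto\exp Y\exp X$ is a polynomial isomorphism from $\n'\times\n$ to the complexified group. It identifies the $d_\n$-complex with the polynomial de Rham complex of $\n$, with parameters in $\n'$. So this complex is exact in positive degrees. Under dilations it splits into finite-dimensional complexes. We can therefore choose a right inverse of $d_\n$, on closed cochains of positive degree, which commutes with dilations and with the circle generated by $I_1$.

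Applying this inverse for each $k$, we find $a$ with $d_\n a=\beta_0$. Since $N^*\beta_0=0$, the $n$-cochain $N^*a$ is closed, and in the same way $N^*a=d_\n F$. Then $\alpha_0=a+N^\flat\wedge F$ lies in $\cA^n$, is homogeneous of weight $n+2$, and satisfies $d_0\alpha_0=\beta_0$.
\end{proof}

The next lemma is the analytic step. It involves only the invertible operator $\cL$.

\begin{Lemma}\label{solve} For every $\gamma\in\cA^{n+1}$ of growth $n+2-\nu$, there is $\alpha\in\cA^n$ of the same growth with $N\hook(d\alpha-\gamma)=0$.
\end{Lemma}

\begin{proof} Put $F=N\hook\alpha$ and $c=N\hook\gamma$. The unknowns are the functions $\alpha',\alpha'',F',F''$, of types $-2,-1,-1,0$. By (\ref{cartan}) and (\ref{dprime}), the equations are
\begin{align}
N^*\alpha'&=2^{-1/2}D^+F'+\epsilon\wedge F''+c',\label{eq1}\\
N^*\alpha''&=(dF)''+c''.\label{eq2}
\end{align}
Their right-hand sides do not involve $\alpha'$ or $\alpha''$.

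We have $c'\in\cO(r^{2-\nu})$ and $0<\nu-4<Q-2$. By lemma \ref{poisson}, there is a section $\chi\in\cO(r^{4-\nu})$ of $\Sigma$ with $\cL\chi=-2\pi\langle c'\rangle$. Put $F'=\sqrt2\,D^-\chi$. This function has type $-1$ and lies in $\cO(r^{3-\nu})$, and lemma \ref{lich} gives
$$\pi\big\langle2^{-1/2}D^+F'+c'\big\rangle=0.$$
Hence this mean is of the form $-\epsilon\wedge F''$, for a unique $Sp(1)$-invariant $F''\in\cO(r^{2-\nu})$. (For $n=1$ the mean is already zero, and there is no $F''$.) The right-hand side of (\ref{eq1}) now has mean zero, so (b) gives $\alpha'\in\cO(r^{2-\nu})$. Finally, (a) gives a solution $\alpha''\in\cO(r^{1-\nu})$ of (\ref{eq2}).
\end{proof}

\begin{Theorem}\label{spinor} Let $(M,g)$ be asymptotically flat of order $\nu$, where $2n+2<\nu<Q-2$, with $\cD$ spin and $\scal\ge0$. For every vector $\psi_0\in\Sigma$ there is a section $\psi$ of $\Sigma$ with
$$D\psi=0,\qquad \psi-\psi_0\in\cO(r^{-\nu}).$$
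\end{Theorem}

\begin{proof} Let $\zeta$ be a cut-off function supported in the end and equal to $1$ near infinity. By lemma \ref{flat}, the form $\gamma=d(\zeta\alpha_0)-\zeta\beta_0$ has growth $n+2-\nu$. Take $\alpha$ from lemma \ref{solve}, and put
$$\beta=d(\zeta\alpha_0-\alpha)=\zeta\beta_0+\gamma-d\alpha.$$
Then $\beta$ is closed, $N\hook\beta=0$, and $\beta-\zeta\beta_0$ has growth $n+2-\nu$. By lemma \ref{closed}, $\psi=\beta''$ has the required properties.
\end{proof}

\section{The mass, the Green function, and flatness}

We keep the hypotheses of theorem \ref{spinor}. Let $\psi_1,\psi_2,\ldots$ be the harmonic spinors it provides for an orthonormal basis of the vector space $\Sigma$.

\begin{Proposition}\label{witten} The limit (\ref{mass}) exists in $[0,\infty]$, and there is a constant $\kappa>0$, depending only on $n$, such that
$$\kappa\,m=\sum_i\int_M\Big(|\nabla\psi_i|^2+\tfrac14\scal\,|\psi_i|^2\Big).$$
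\end{Proposition}

\begin{proof} For $\psi\in\Gamma(\Sigma)$, consider the horizontal field
$$J_\psi=\sum_a\mathrm{Re}\langle\nabla_{e_a}\psi+e_a\cdot D\psi,\psi\rangle\,e_a=\sum_{a\ne b}\mathrm{Re}\langle e_ae_b\nabla_{e_b}\psi,\psi\rangle\,e_a.$$
By lemma \ref{lich}, $\mathrm{div}\,J_\psi=|\nabla\psi|^2+\frac14\scal\,|\psi|^2-|D\psi|^2$. So it suffices to show that the fluxes of $\sum_iJ_{\psi_i}$ and $\kappa\bm$ through $\{r=t\}$ differ by $o(1)$.

Write $\psi=\psi_0+\varphi$ with $\varphi\in\cO(r^{-\nu})$. Up to negligible fields,
$$J_\psi=\sum_{a,b}(X_b\Theta_{ab})X_a+\sum_{a\ne b}\mathrm{Re}\langle e_ae_b\,\Gamma^E(e_b)\psi_0,\psi_0\rangle\,e_a,$$
where $\Theta_{ab}=\mathrm{Re}\langle e_ae_b\varphi,\psi_0\rangle$ for $a\ne b$, and $\Theta_{aa}=0$. The matrix $\Theta$ is skew, and it is orthogonal to each $\omega_s$ because $\Omega_s\varphi=0$. Hence the flat divergence of the first sum is $\frac12\sum[X_a,X_b]\Theta_{ab}=0$. This remains true if $\varphi$ is cut off and extended by zero to all of $G(\H)$. So the first sum has zero flux for the flat volume form, and negligible flux for that of $g$.

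For the second sum, let $\tilde A$ denote the action of $A\in\mathfrak{so}(4n)$ on spinors. The pairing $-\mathrm{Re}\,\mathrm{tr}(\pi\tilde A\tilde A'\pi)$ on $\mathfrak{so}(4n)\times\sp(n)$ is $K$-invariant and positive definite on $\sp(n)$. Since $\sp(n)$ occurs only once in the $K$-module $\mathfrak{so}(4n)$, the pairing is a positive multiple of $\mathrm{tr}(A^tA')$. Moreover $e_ae_b=2\tilde A_{ab}$, where $A_{ab}e_a=e_b$ and $A_{ab}e_b=-e_a$. Summing over the orthonormal basis therefore gives
$$-\kappa\sum_{a,b}g(\Gamma^E(e_b)e_a,e_b)\,e_a=\kappa\,\bm$$
for some $\kappa>0$.
\end{proof}

\begin{Lemma}\label{rigid} If $m=0$, then $R(u,v)=0$ for all $u,v\in\cD$.
\end{Lemma}

\begin{proof} By proposition \ref{witten}, the $\psi_i$ are parallel along $\cD$. Their inner products are then constant, so they form an orthonormal frame of $\Sigma$, and $\scal=0$. For $u,v\in\cD$ we get $R^E(u,v)\psi_i=2\sum_s\omega_s(u,v)\nabla_{\xi_s}\psi_i$. Since $\sp(n)$ acts faithfully, this and (\ref{tau}) give
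\begin{align}
\nabla_{\xi_s}\psi_i=A_s\psi_i,\qquad R^E(u,v)=2\sum_s\omega_s(u,v)A_s,\qquad A_s:=-\frac{n+2}{4n}C_s.\label{As}
\end{align}
By (\ref{As}) and (\ref{rho}), it is enough to prove $T^0=U=0$. Using $\sum_sI_sC_s=-2T^0$, we find that $R^E$ contributes $\frac{n+2}{n}T^0$ to the Ricci tensor, and $\sum_s\rho_sI_s$ contributes $T^0+6U$. Comparison with (\ref{ric}) gives
$$\frac{2(n^2-1)}{n}T^0+4(n+1)U=0.$$
The two terms lie in different $K$-modules, so this finishes the proof for $n>1$.

Let $n=1$. We will construct an infinitesimal automorphism from $T^0$ and show that it vanishes. For $u\in\cD$ put $C_u=N(\nabla_uT^0)+(\nabla_uT^0)N$. Differentiating the first equation of (\ref{As}) gives $R^E(\Xi,u)=\frac34C_u$. By (\ref{tors2}), the endomorphism $(\nabla_uT)_\Xi$ equals $\frac14C_u$ on $\cD^+$, and it is congruent to $-\frac14C_u$ modulo maps into $\cD^+$. The $\cD$-component of the first Bianchi identity is
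$$R(\Xi,u)v-R(\Xi,v)u+(\nabla_uT)_\Xi v-(\nabla_vT)_\Xi u=T(T(u,v),\Xi)_{\cD}.$$
Recall that the $\sp(1)$-part of $R(\Xi,Z)$ is a multiple of $N$. Taking $u=Z$ and $v=Z'$, we obtain $C_ZZ'=C_{Z'}Z$. Hence $g(C_ZI_2Z',Z'')$ is totally symmetric. Now take $u=Z$ and $v=I_2Z$, for which $T(u,v)=0$, and form the product with $Z$. This gives $(\frac34-\frac14)g(C_ZI_2Z,Z)=0$. Thus $C_Z=0$ for all $Z$, in every frame.

Let $b$ be a section of the bundle $\sp(n)\cong\mathfrak{su}(\Sigma)$ which is constant in the frame $(\psi_i)$, and put $V=\sum_s\mathrm{tr}(C_sb)\,\xi_s$. We have shown that $g(\nabla_ZV,\Xi)=0$ in every frame. So the horizontal derivative of $V$ has no component in the highest weight summand of $\cD^*\otimes\cV$. The other summand consists of the maps $T(\cdot,Y)$ with $Y\in\cD$. Hence $\nabla_uV=T(u,Y)$ for a unique horizontal field $Y$, and this says that $\eta=V+Y$ preserves $\cD$. As $\cD$ determines $[g]$, the Lie derivative of $g|_{\cD}$ along $\eta$ is $2\phi g$ for some function $\phi$. We have
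$$V\in\cO(r^{-2-\nu}),\qquad Y\in\cO(r^{-3-\nu}),\qquad \phi\in\cO(r^{-4-\nu}).$$
Since $\scal=0$, (\ref{conf}) gives $\Delta\phi=0$, and $\phi=0$ by the maximum principle \cite{Bony}. So $\eta$ preserves $g$ and $\nabla$. Consequently there is a section $a$ of $\sp(1)\oplus\sp(n)$ with
\begin{align}
\nabla_X\eta=aX+T(X,\eta),\qquad \nabla_Xa=R(X,\eta)\qquad\text{for all }X\in TM.\label{killing}
\end{align}
Let $\mu(t)$ be the supremum of $r^2|V|+r^3|Y|+r^4|a|$ on $\{r\ge t\}$; it is finite. Integrate (\ref{killing}) from infinity along the orbits of the dilations, whose tangent vectors have $e_i$-components $O(r^{w_i})$. On $\{r\ge t\}$ we get successively
$$|a|\le C\mu(t)r^{-4-\nu},\qquad |Y|\le C\mu(t)r^{-3-\nu},\qquad |V|\le C\mu(t)r^{-2-\nu},$$
with $C$ independent of $t$. Hence $\mu(t)\le3Ct^{-\nu}\mu(t)$, and $\mu(t)=0$ for large $t$. As (\ref{killing}) is a linear system, $\eta=0$ on $M$. Since $b$ was arbitrary, $C_s=0$, and so $T^0=0$.
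\end{proof}

\begin{Theorem}\label{pmt} Let $(M,g)$ be an asymptotically flat qc manifold of dimension $4n+3$ and order $\nu>2n+2$, with $\scal\ge0$. If $n$ is odd, assume that $\cD$ is spin. Then the mass exists in $[0,\infty]$, and it is finite if and only if $\scal$ is integrable. If $m=0$, then $(M,g)$ is isomorphic to $G(\H)$ with its standard Carnot--Carath\'eodory metric.
\end{Theorem}

\begin{proof} We may assume $\nu<Q-2$. The first assertions follow from proposition \ref{witten}, since $\nabla\psi_i\in L^2$ and $|\psi_i|\to1$. Suppose $m=0$. By lemma \ref{rigid}, the curvature vanishes on $\cD$. By proposition 3.2 of \cite{IV} and proposition 4.11 of \cite{IMV}, this implies that $(M,g)$ is locally isomorphic to $G(\H)$. The Riemannian extension of $g$ is complete by (\ref{AF}), so the universal cover of $M$ is $G(\H)$. The end of $M$ is simply connected, and it lifts to $|\pi_1(M)|$ disjoint unbounded sets with compact boundary. Since $G(\H)$ has one end, $\pi_1(M)$ is trivial.
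\end{proof}

Now let $M$ be closed, with positive qc Yamabe constant. Then the operator $L$ of (\ref{conf}) is invertible, and it has a positive Green function $G_p$ with pole at any point $p$. The metric $G_p^{4/(Q-2)}g$ on $M\setminus\{p\}$ is scalar-flat, and up to a constant factor it depends only on $[g]$.

\begin{Theorem}\label{green} Let $M$ be a closed qc manifold of dimension $4n+3$ with positive qc Yamabe constant. If $n$ is odd, assume that $\cD$ is spin. Suppose that $W^{qc}$ and its horizontal covariant derivatives of order at most $2n$ vanish at $p$. Then $(M\setminus\{p\},G_p^{4/(Q-2)}g)$ is asymptotically flat of order $2n+3$, and its mass is positive unless $M$ is qc isomorphic to $S^{4n+3}$.

If the derivatives of order at most $4n+2$ vanish at $p$, then for the metric and chart of lemma \ref{coords} with $d=Q-1$, the normalized Green function has the expansion
$$G_p=r^{2-Q}+A+o(1),$$
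and $A>0$ unless $M$ is qc isomorphic to $S^{4n+3}$.
\end{Theorem}

\begin{proof} Apply lemma \ref{coords}, with $d=2n+3$ in the first case and $d=Q-1$ in the second. In this paragraph $\cO$ refers to $r\to0$. For a cut-off function $\zeta$ equal to $1$ near $p$, we have $L(\zeta r^{2-Q})=c\,\delta_p+f_1$, with $c>0$ and $f_1\in\cO(r^{d-Q})$. We normalize $G_p=\zeta r^{2-Q}-L^{-1}f_1$. The kernel of $L^{-1}$ is $O(\mathrm{dist}^{2-Q})$, and its horizontal derivatives are $O(\mathrm{dist}^{1-Q})$, where $\mathrm{dist}$ is the Carnot--Carath\'eodory distance \cite{SC}. Also $\mathrm{dist}(p,\cdot)$ is comparable to $r$. For $d=2n+3<Q-2$, this gives $L^{-1}f_1=O(r^{d+2-Q})$. For $d=Q-1$, it shows that $L^{-1}f_1$ is H\"older continuous. Interior estimates on rescaled annuli, as in lemma \ref{poisson}, then show that $f:=r^{Q-2}G_p$ satisfies
$$f=1+\cO(r^{2n+3}),\qquad\text{respectively}\qquad f=1+Ar^{Q-2}+\cO(r^{Q-2+\theta})\quad\text{for some }\theta>0.$$

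The inversion of $G(\H)$ (cf. \cite{CDKR}) is a qc automorphism of $G(\H)\setminus\{0\}$. It inverts $r$ and the dilations, and multiplies the flat metric by $r^{-4}$. Use it as a chart at infinity for $g'=r^{-4}g$, and rescale the frame according to (\ref{conf}). In the flat case, the result differs from the left-invariant frame of the new chart by a rotation which is homogeneous of degree zero. Applying the same rotation in general, we see that $g'$ satisfies (\ref{AF}) with $\nu=d$. By (\ref{conf}) again, $\hat g=G_p^{4/(Q-2)}g=f^{4/(Q-2)}g'$ is asymptotically flat of order $2n+3$. So theorem \ref{pmt} applies to $\hat g$. If its mass is zero, then $M\setminus\{p\}\cong G(\H)$. In that case $M$ is simply connected and $W^{qc}=0$, so by the local sphere theorem the developing map is an isomorphism $M\to S^{4n+3}$.

It remains to relate the mass to $A$. Write $\hat g=e^{2\phi}g'$. For $u\in\cD$, the operator $\nabla_u$ changes by the algebraic bracket $\{u,d\phi\}$ (cf. section 5 of \cite{IMV}, and the appendix of \cite{Alt} for the notation). With $I_0=\mathrm{Id}$, the $\sp(n)$-part of this bracket is
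$$v\mapsto\sum_{s=0}^3\big(g'(I_s\nabla\phi,v)\,I_su-g'(I_su,v)\,I_s\nabla\phi\big).$$
Contracting, we obtain $\hat\bm=e^{-2\phi}(\bm'-(4n+2)\nabla\phi)$. The flux of $\bm'$ tends to zero, because $d>Q-2$. In the chart at infinity, $(2n+2)\phi=Ar^{2-Q}+\cO(r^{2-Q-\theta'})$ for some $\theta'>0$. The flat flux of $-\nabla r^{2-Q}$ is a positive constant, so the mass is a positive multiple of $A$.
\end{proof}

\appendix
\section{Weighted estimates and normal coordinates}

\begin{Lemma}\label{poisson} Let $(M,g)$ be asymptotically flat with $\scal\ge0$, and let $0<\mu<Q-2$. For every section $f\in\cO(r^{-2-\mu})$ of $\Sigma$, there is a section $\chi\in\cO(r^{-\mu})$ with $\cL\chi=f$.
\end{Lemma}

\begin{proof} Convolution with the fundamental solution gives a positive function $w$ on $G(\H)\setminus\{0\}$, homogeneous of degree $-\mu$, with $-\Delta_0w=r^{-2-\mu}$. By (\ref{AF}), $-\Delta w\ge\frac12r^{-2-\mu}$ for large $r$. Compose $w$ with a non-decreasing concave function which is the identity near $0$ and constant beyond a small value. The result extends to a smooth positive function $w_1$ on $M$, with $\Delta w_1\le0$, and with $w_1=w$ outside a compact set $M_1$. Solving a Dirichlet problem on a larger domain and cutting off, we find a compactly supported smooth function $w_2$ with $-\Delta w_2=1$ near $M_1$. For large constants $c_1,c_2$, the function $W=c_1(c_2w_1+w_2)$ is positive and $O(r^{-\mu})$, and it satisfies $-\Delta W>|f|$.

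For compactly supported sections we have Hardy's inequality $\int|\nabla\chi|^2\ge\int(-\Delta W/W)|\chi|^2$. So the Dirichlet problem for $\cL\chi=f$ has a weak solution on every relatively compact domain. By Kato's inequality and $\scal\ge0$, it satisfies $-\Delta|\chi|\le|f|$ weakly, and therefore $|\chi|\le W$. Exhausting $M$ and using interior subelliptic estimates \cite{Hor}, we obtain a smooth solution on $M$ with $|\chi|\le W$. After rescaling the annuli $\{t<r<4t\}$ to unit size, the coefficients of $\cL$ converge smoothly to those of $-\Delta_0$. The interior estimates are therefore uniform in $t$, and they give $\chi\in\cO(r^{-\mu})$.
\end{proof}

\begin{Lemma}\label{coords} Let $d\ge3$, and suppose that $W^{qc}$ and its horizontal covariant derivatives of order at most $d-3$ vanish at $p$. Then there are a metric $g\in[g]$, a chart into $G(\H)$ centred at $p$, and an adapted frame
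$$e_i=X_i+\sum_jb_{ij}X_j,\qquad b_{ij}\in\cO(r^{d+w_j-w_i})\quad\text{as }r\to0.$$
\end{Lemma}

\begin{proof} Let $(\mathcal G,\omega)$ be the canonical Cartan geometry, with graded Lie algebra $\g=\g_{-2}\oplus\cdots\oplus\g_2$. Its curvature function has components $k^{(l)}$ of homogeneity $l\ge2$, and $k^{(2)}$ corresponds to $W^{qc}$ \cite{Alt}. Fix $u_0\in\mathcal G$ over $p$. Say that a function on $\mathcal G$ has order $j$ if all its derivatives of total weight less than $j$, along the fields $\omega^{-1}(X)$ with $X\in\g_-$, vanish at $u_0$. Since $\g_{-1}$ generates $\g_-$, the hypothesis says that $k^{(2)}$ has order $d-2$. For $l\ge3$, the Kostant Laplacian is invertible in homogeneity $l$. So normality and the Bianchi identity (cf. section 4 of \cite{CS99}) express $k^{(l)}$ linearly through derivatives of weight $j\ge1$ of $k^{(l-j)}$, and products of $k^{(j)}$ with $k^{(l-j)}$. By induction, $k^{(l)}$ has order $d-l$.

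For small $X\in\g_-\cong G(\H)$, let $\sigma(X)$ be the image of $u_0$ under the time one flow of $\omega^{-1}(X)$. Its projection to $M$ defines the chart. Put $\varpi=\sigma^*\omega$, let $\Omega$ be its curvature, and let $\varpi^0$ be the Maurer--Cartan form of $G(\H)$. The Euler field $\mathsf E$ of the vector space $\g_-$ satisfies $\varpi(\mathsf E)=\varpi^0(\mathsf E)=X$. Hence
\begin{align}
(\mathrm{Lie}_{\mathsf E}+\mathrm{ad}X)(\varpi-\varpi^0)=\mathsf E\hook\Omega.\label{radial}
\end{align}
Give the coordinates and their differentials their weights $1$ and $2$, and grade $\g_j$-valued polynomial forms by their weight plus $j$. The Taylor coefficients of $k^{(l)}\circ\sigma$ are symmetrized derivatives along the fields $\omega^{-1}(X)$. So the Taylor series of $\Omega$ starts in degree at least $d$. The operator in (\ref{radial}) preserves this grading. It is injective on each graded piece, since $\mathrm{Lie}_{\mathsf E}$ has positive eigenvalues on $1$-forms and $\mathrm{ad}X$ raises the ordinary polynomial degree. Thus $\varpi-\varpi^0$ also starts in degree at least $d$.

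It follows that the frame dual to the $\g_-$-part of $\varpi$ has the stated form. Its horizontal members are a quaternionic orthonormal frame for a metric in $[g]$ near $p$, which we extend to $M$. The Reeb fields of this metric are obtained from the other three members by adding horizontal vectors. These are determined linearly by the $\g_{-2}$-components of the brackets $[e_{4n+s},e_a]$, so they lie in $\cO(r^{d-1})$, as required.
\end{proof}

\end{document}
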